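\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf Solitary waves with a cat's-eye vortex on flows with arbitrary adverse constant vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two-dimensional solitary waves with constant vorticity $\omega$ whose flow is unidirectional at infinity but contains a vortex attached to the bottom. Put $\gamma=\omega d/c$ and $\alpha=gd/c^2$, where $d$ and $c$ are the depth and the surface velocity at infinity. We prove that such a wave exists whenever $0<\gamma<1$ and $0\le\alpha\le C\gamma^{5/3}(1-\gamma)$, with an absolute constant $C$. For symmetric monotone waves, overhanging or not, the same conditions with a larger constant are necessary. In particular, these waves exist for every adverse vorticity, however weak, and for every depth and gravity, and their height can be arbitrarily large.
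\end{abstract}

\section{Introduction}

This paper deals with steady solitary waves on an inviscid fluid of finite depth, with constant vorticity and without surface tension. We ask for which values of the physical parameters such a wave can carry a cat's-eye vortex attached to the bottom, while the flow far from the crest is unidirectional. The answer given below is exact up to absolute constant factors.

The classical existence theorems concern flows without interior stagnation points; see Friedrichs \& Hyers (1954) and Amick \& Toland (1981) for irrotational solitary waves, and Groves \& Wahl\'en (2008) and Wheeler (2013) for rotational ones. Periodic waves with closed streamlines were constructed by Wahl\'en (2009) and continued globally by Constantin, Strauss \& V\u{a}rv\u{a}ruc\u{a} (2016). Cadiot \& Haziot (2026) gave a computer-assisted proof that a particular periodic branch overturns. For solitary waves, the computations of Teles da Silva \& Peregrine (1988) and Vanden-Broeck (1994, 1995) revealed eddies under the crest, waves of very large height, and profiles that remain regular as gravity disappears.

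The first solitary waves with a cat's-eye were obtained by Kozlov, Kuznetsov \& Lokharu (2020). They scaled the flux $Q$ and gravity $g$ to unity and required the resulting vorticity $b=\omega Q^{1/3}g^{-2/3}$ to be large. Their waves have small amplitude, and in the notation of the abstract they lie near the single point $(\gamma,\alpha)=(1,0)$. Haziot \& Wheeler (2023), and for general vorticity Chu, Wang \& Zhang (2026), constructed global branches on which stagnation points are allowed but are not shown to occur. Lokharu \& Wheeler (2024) proved that for $b>b_\star\approx1.372$ there is a solitary wave with a single stagnation point on the bottom, which marks the onset of a vortex. D\'avila, del Pino, Musso \& Wheeler (2024) constructed overhanging solitary waves for each fixed $\gamma\in(0,1)$ and sufficiently small $\alpha>0$. These consist of a rotating disc joined by a thin neck to an almost undisturbed layer, so their vortex does not reach the bottom.

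Here we obtain bottom-attached vortices for every $\gamma\in(0,1)$, and we find the order of the largest gravity compatible with them. Two consequences seem worth stressing. If the depth is prescribed, no largeness of the vorticity is needed. If the flux is prescribed, a lower bound on $b$ cannot be dispensed with.

The main result is stated in Subsection 1.1. Section 2 reduces the problem to one integral equation. This equation is solved by a topological method for $\gamma$ separated from zero in Section 3, and by perturbing a disc resting on the bottom for small $\gamma$ in Section 4. The necessary condition is derived in Section 5, and Section 6 completes the proof.

\subsection{Statement of the problem and the main result}

In a frame moving with the wave, the water occupies a domain $D$ between the bottom $Y=0$ and a smooth simple curve $S\subset\{Y>0\}$, which need not be a graph. The velocity is $(u,v)=(\psi_Y,-\psi_X)$, where
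\begin{equation}\label{prob}
\Delta\psi=\omega\ \text{ in } D,\qquad \psi=0\ \text{ on } Y=0,\qquad
\psi=Q,\quad |\nabla\psi|^2+2gY=R\ \text{ on } S .
\end{equation}
Here $g\ge0$. The function $\psi$ is smooth with bounded derivatives, and $\nabla\psi\ne0$ on $S$. A solution is a \emph{solitary wave} if, as $X\to\pm\infty$, the curve $S$ is a graph converging smoothly to a line $Y=d>0$ and
\[
(u,v)\to(c+\omega(Y-d),0),\qquad c>0 .
\]
Then $Q=cd-\omega d^2/2$ and $R=c^2+2gd$. Up to scaling, the problem depends only on
\[
\gamma=\omega d/c\qquad\text{and}\qquad \alpha=gd/c^2=F^{-2},
\]
where $F$ is the Froude number. The flow at infinity is unidirectional exactly when $\gamma<1$.

A solitary wave is \emph{monotone} if it is symmetric about $X=0$ and $Y$ decreases strictly along each half of $S$, from the crest height $H$ to $d$. We call it a \emph{cat's-eye wave} if it has the following properties:
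\begin{itemize}
\item[(i)] it is monotone, and hence a wave of elevation, and $\gamma<1$;
\item[(ii)] it has exactly three stagnation points: an interior one under the crest, and two on the bottom, which are joined by a critical streamline;
\item[(iii)] the streamlines under the critical one are closed curves around the interior stagnation point;
\item[(iv)] each of the remaining streamlines is a simple curve going from $X=-\infty$ to $X=+\infty$.
\end{itemize}

\begin{theorem}\label{main}
There are absolute constants $0<C_1<C_2$ with the following properties.

{\rm (a)} If $0<\gamma<1$ and $0\le\alpha\le C_1\gamma^{5/3}(1-\gamma)$, then there exists a cat's-eye wave with these parameters. It can be chosen so that $S$ is a graph when $\gamma$ is close to $1$, and overhangs when $\gamma$ is close to $0$.

{\rm (b)} If a monotone solitary wave with $\gamma<1$ has a stagnation point on the bottom, then $\gamma>0$ and $\alpha\le C_2\gamma^{5/3}(1-\gamma)$.
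\end{theorem}

\begin{corollary}
{\rm (a)} For arbitrary $\omega>0$, $d>0$ and $g\ge0$, and for all sufficiently large $c$, there is a cat's-eye wave. Its height is $(4+o(1))c/\omega$ as $c\to\infty$.

{\rm (b)} Let $g>0$. There are no cat's-eye waves if $b$ is below a positive absolute constant. They exist for all sufficiently large $b$, and the supremum of their Froude numbers then lies between two constant multiples of $b^{15/2}$.
\end{corollary}

For $\gamma$ close to $1$ we recover the theorem of Kozlov, Kuznetsov \& Lokharu (2020). For small $\gamma$, any constant below $\frac34\pi^{-2/3}$ may be used in place of $C_1$; see Theorem~\ref{disc}. We do not determine the exact boundary of the existence region, and so the exact threshold for $b$ remains open.

We write $A\lesssim B$ for $A\le CB$, where $C$ is absolute unless stated otherwise.

\section{Reformulation of the problem}

In this section $g$ may have either sign, except in Lemma~\ref{bottom}.

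\subsection{Conformal transformation}

Like Constantin \& V\u{a}rv\u{a}ruc\u{a} (2011) and Haziot \& Wheeler (2023), we view $D$ as a conformal image of the strip $\Sigma=\{\sigma=x+\ii y:0<y<1\}$. We refer to $y=0$, $y=1$ and $x=0$ as the bottom, the top and the axis. The following kernels will be used:
\begin{gather*}
P_y(x)=\frac{\sin\pi y}{2(\cosh\pi x+\cos\pi y)},\qquad
K_y(x)=\tfrac12\big[P_{(1+y)/2}+P_{(1-y)/2}\big](x/2),\\
K=K_0=\frac1{2\cosh(\pi x/2)},\quad
B=\partial_yP_y|_{y=0}=\frac{\pi}{4\cosh^2(\pi x/2)},\quad
G=\int_0^1\!P_y\D y=\frac1\pi\log\coth\frac{\pi|x|}2 .
\end{gather*}
They are positive, even and decreasing in $|x|$, with $\int P_y=y$ and $\int K_y=\int B=1$. The bounded harmonic functions $P_y*f$ and $K_y*f$ equal $f$ on the top. The first vanishes on the bottom, and the second is even in $y$.

Given a bounded, continuous, even function $w$, define a holomorphic function $z=X+\ii Y$ on $\Sigma$ by
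\[
\log z'=K_y*w-\ii\theta,\qquad \theta|_{y=0}=0,\qquad z(0)=0 .
\]
Put $\eta(x)=Y(x,1)$ and $m(x)=z'(x)$, so that $m=\E^{K*w}=B*\eta$. If $w$ is H\"older continuous, then
\begin{equation}\label{theta}
\theta(x,1)=\int_0^\infty\frac{w(x-s)-w(x+s)}{2\sinh(\pi s/2)}\D s .
\end{equation}
The first three relations in \eqref{prob} give $\psi=Qy+\frac\omega2(Y^2-P_y*\eta^2)$, which solves $\Delta_\sigma\psi=\omega|z'|^2$. The last relation becomes
\begin{equation}\label{eq}
q\,\E^{w}=Q+N,\qquad q=(R-2g\eta)^{1/2}.
\end{equation}
Here $N=\psi_y(\cdot,1)-Q$. Green's formula and the explicit expression for $\psi$ yield, respectively,
\begin{equation}\label{N}
N=\omega\int_0^1P_y*\E^{2K_y*w}\D y
=\frac\omega2\Big[\eta(x)^2+\frac\pi4\int_\RR\frac{(\eta(x)-\eta(s))^2}{\sinh^2(\pi(x-s)/2)}\D s\Big].
\end{equation}
By the Riemann mapping and Kellogg--Warschawski theorems, every symmetric solitary wave arises from a solution of \eqref{eq}.

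Every solution with $\inf q>0$ is smooth. Indeed, $z'$ is bounded, so $\eta$ is Lipschitz and $\nabla\psi\in C^{1/2}$. Hence $N$, $w$ and $\log z'$ belong to $C^{1/2}$. If $\log z'\in C^{j+1/2}$, then $\eta,N\in C^{j+3/2}$ by Schauder estimates, and so $w,\log z'\in C^{j+3/2}$. These estimates are local and hold in any conformal coordinate that flattens the top. They depend only on bounds for $\log|z'|$, $\psi$, $q^{\pm1}$, $\omega$ and $g$. If $w\to\log d$ at infinity, then $z'\to d$ and the flow tends to a laminar one of depth $d$.

Even when $z$ is not injective, $u$ and $v$ are well-defined bounded harmonic functions on $\Sigma$, and
\begin{equation}\label{uv}
u+\ii v=q\,\E^{-\ii\theta}\ \text{ on the top},\qquad
um=Q-N_B\ \text{ on the bottom},\quad\text{where } N_B=\tfrac\omega2B*\eta^2 .
\end{equation}

\subsection{Monotone solutions and their streamlines}

For a monotone wave we have $v\le0$ on the right half of the top, and $v=0$ on the axis and the bottom. The maximum principle and the Hopf lemma therefore give
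\begin{equation}\label{sign}
v(x,y)<0\quad\text{and}\quad u_x(x,0)>0\qquad\text{for } x>0,\ 0<y<1 .
\end{equation}

\begin{lemma}\label{geom}
Let $w$ solve \eqref{eq} with $\inf q>0$. Suppose that $w\to\log d$ at infinity and that $0<\theta(x,1)<\pi$ for $x>0$. Then $z$ is injective and defines a monotone solitary wave. If, in addition, $\gamma<1$, $u(0,0)<0$ and $u$ has only one zero on the axis, then this is a cat's-eye wave.
\end{lemma}

\begin{proof}
Since $\theta=0$ on the axis and the bottom, we have $z'>0$ there and $\Im z'<0$ in the rest of the closed half-strip $x\ge0$. Thus the mean of $z'$ over any segment in this half-strip is non-zero, and $z$ is injective on it (the Noshiro--Warschawski argument). The function $\eta$ decreases from $H$ to $d$, while the axis is mapped onto $[0,\ii H]$. So $X(x,1)\neq0$ for $x>0$. As $X\to+\infty$, it follows that $X>0$ on the right half of the top, and then for all $x>0$. By symmetry, $z$ is injective on $\overline\Sigma$.

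Under the additional assumptions, \eqref{sign} shows that there are exactly three stagnation points, located as in (ii). The function $\psi(0,Y)$ first decreases from $0$ and then increases to $Q$. The horizontal sections of $D\cap\{X>0\}$ are intervals. On each of them $\psi_X>0$, and $\psi$ grows from $\psi(0,Y)$ to $\psi_\infty(Y)$. Here $\psi_\infty$ is the increasing laminar stream function for $Y\le d$, and $\psi_\infty=Q$ for $Y\ge d$. Hence $\{\psi=\ell,\ X>0\}$ is a smooth graph over the interval $\{Y:\psi(0,Y)<\ell<\psi_\infty(Y)\}$.

For $\min\psi<\ell<0$ both ends of this graph lie on the axis. For $0<\ell<Q$ it runs from the axis to infinity. For $\ell=0$ it runs from the axis to the bottom, where it ends at the zero of $u$ because $\psi/Y\to u(X,0)$ uniformly as $Y\to0$. This proves (ii)--(iv).
\end{proof}

\subsection{Vertical momentum and a quadratic differential}

The pressure $\Pi=\frac12(R-|\nabla\psi|^2)-gY+\omega(\psi-Q)$ vanishes on $S$ and satisfies
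\begin{equation}\label{mom}
(uv)_X+(v^2+\Pi)_Y=-g .
\end{equation}

\begin{lemma}\label{bottom}
Consider a monotone solitary wave with $c=d=1$, $0<\gamma\le1$ and $\alpha\ge0$. If $\alpha=0$, then $\gamma<1$. If $2\alpha\max\E^w<\gamma(1-\gamma)$, then $u(0,0)<0$.
\end{lemma}

\begin{proof}
On the bottom $\Pi=\alpha+\frac12(u_\infty^2-u^2)$, where $u_\infty=1-\gamma$. Integration of \eqref{mom} over the image of $\{|x|<L\}$ gives
\[
\frac12\int_{-L}^L\big(u_\infty^2-u(x,0)^2\big)m\D x=\alpha\int_{-L}^L(\eta-1)X_x(x,1)\D x+o(1)\quad\text{as } L\to\infty .
\]
For $\alpha=0$ and $\gamma=1$ this contradicts \eqref{sign}. Suppose now that $u(0,0)\ge0$. On the bottom we then have $u_\infty^2-u^2\ge u_\infty(u_\infty-u)$, and \eqref{uv} yields
\[
(u_\infty-u)m=u_\infty(m-1)+\tfrac\gamma2B*(\eta^2-1)\ge\gamma B*(\eta-1).
\]
The integrals of $B*(\eta-1)$ and $\eta-1>0$ over $(-L,L)$ differ by $o(1)$, and $X_x\le\max\E^w$. Therefore $\gamma(1-\gamma)\le2\alpha\max\E^w$.
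\end{proof}

Our main tool for a priori estimates is the bounded holomorphic function
\[
\Theta=(\psi_{YY}-\psi_{XX}+2\ii\psi_{XY})\,z'^2 .
\]
It is the analogue of Hopf's differential for surfaces of constant mean curvature; for the link between such surfaces and planar overdetermined problems, see Cerezo, Fern\'andez \& Mira (2026). In the tangential and normal directions on $S$ we have $\psi_{\mathbf{tt}}=q\theta_x\E^{-w}$ and $\psi_{\mathbf{tn}}=q'\E^{-w}$. Hence
\begin{equation}\label{hopf}
\Theta=\omega m^2+2\ii mu_x\ \text{ on the bottom},\qquad
\Theta=\omega\E^{2w}-2q\theta_x\E^w-2\ii g\eta'\E^w/q\ \text{ on the top}.
\end{equation}

\section{Continuation in a cone of monotone functions}

In this section $c=d=1$, and \eqref{eq} takes the form
\[
(1-2\alpha(\eta-1))^{1/2}\E^w=1+\gamma A[w],\qquad A[w]=\int_0^1P_y*(\E^{2K_y*w}-1)\D y .
\]
Let $\mathcal C$ be the cone of bounded, continuous, even, non-negative functions that are non-increasing in $|x|$. We equip it with the topology of locally uniform convergence. The operator $A$ maps $\mathcal C$ into itself. The use of such cones for solitary waves follows Benjamin, Bona \& Bose (1990).

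\subsection{A modified equation}

For $w\in\mathcal C$ the function $\eta$ need not be monotone. We replace it by $\hat\eta(x)=\max\{1,\min_{|s|\le|x|}\eta(s)\}$ and consider
\begin{equation}\label{mod}
w=\log(1+\gamma A[w])+J,\qquad J=-\tfrac12\log(1-2\alpha(\hat\eta-1))+\varepsilon\E^{-|x|},
\end{equation}
where $0\le\varepsilon\le1$ and $0\le\gamma\le2$. Note that $1\le\hat\eta\le\E^{w(0)}$. If $4\alpha\E^M\le1$, then on $\mathcal C_M=\{w\in\mathcal C:w\le M\}$ the right-hand side is continuous, takes values in $\mathcal C$ and is bounded in $C^{1/2}(\RR)$.

Let $w$ be a solution with $\varepsilon=0$, and let $W$ be either $\E^{w(0)}$ or $\E^{w(\infty)}$. Then \eqref{mod} gives $W(1-2\alpha(W-1))\le1+\gamma(W^2-1)/2$. When $W>1$, this implies
\begin{equation}\label{star}
\gamma\ge\frac2{W+1}-4\alpha;\qquad\text{in particular,}\quad \gamma W>1\ \text{ if }\ \frac{W-1}{W+1}>4\alpha W .
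\end{equation}

\begin{lemma}\label{plateau}
Let $w_n\in\mathcal C_M$ be non-constant solutions of \eqref{mod} with parameters $\alpha_n$, $\varepsilon_n$ and $\gamma_n\to\gamma$. If $w_n(x_n+\cdot)\to\log W$ locally uniformly for some $x_n\to+\infty$ and a constant $W$, then $\gamma W\le1$.
\end{lemma}

\begin{proof}
Suppose that $\gamma W>1$, and put $\mathcal Df(x)=f(x-1)-f(x+1)$. For $f\in\mathcal C$ this function is odd, and non-negative for $x>0$. Since $J\in\mathcal C$, we have for $x>0$
\begin{gather*}
\mathcal Dw_n(x)\ge\gamma_n\E^{-w_n(x-1)}\int_0^1\big(P_y*\mathcal D\E^{2K_y*w_n}\big)(x)\D y,\\
\mathcal D\E^{2K_y*w_n}(x)\ge2\,\E^{2K_y*w_n(x+1)}\,(K_y*\mathcal Dw_n)(x).
\end{gather*}
On odd functions, convolution with $P_y$ has the positive kernel $P_y(x-s)-P_y(x+s)$, where $x,s>0$. The same holds for $K_y$. In particular, $\mathcal Dw_n>0$ for $x>0$.

By this positivity, we may keep only $y\in[\delta,1-\delta]$ and $|x-s|\le1/\delta$ in both convolutions. For fixed $\delta$ and $L$ and large $n$ we obtain
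\[
\mathcal Dw_n\ge(1-\delta)\gamma W\,\kappa*\mathcal Dw_n\quad\text{on } |x-x_n|\le L .
\]
Here $\kappa\ge0$ is even, has compact support and depends only on $\delta$, and $\int\kappa\to1$ as $\delta\to0$. Choose $\delta$ and then $\mu>0$ so small that $\kappa$ vanishes for $|x|\ge\pi/\mu$ and that $\hat\kappa=\int\kappa\cos\mu x\D x$ satisfies $(1-\delta)\gamma W\hat\kappa>1$. Take $L=\pi/(2\mu)$. Let $\chi=\cos\mu(x-x_n)$ for $|x-x_n|\le L$ and $\chi=0$ elsewhere. Then $\kappa*\chi\ge\hat\kappa\chi$. Multiplying the last displayed inequality by $\chi$ and integrating gives a contradiction.
\end{proof}

The lemma applies to the tail of a single non-constant solution. It also applies to a sequence converging locally to a constant, if $x_n\to\infty$ slowly enough.

\begin{lemma}\label{cont}
Let $0<h_1<\min\{1,h_2\}$, $M=h_2+1$ and $8\alpha\E^{2M}<h_1$. Then there is a compact connected set of pairs $(w,\gamma)\in\mathcal C_M\times[0,1]$, each a non-constant solution of \eqref{mod} with $\varepsilon=0$, on which the range of $w(0)$ is $[h_1,h_2]$.
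\end{lemma}

\begin{proof}
Let $0<\varepsilon<h_1/2$, so that $J<h_1$. For $h\in[h_1,h_2]$ consider the map of $\mathcal C_M\times[0,2]$ into itself given by
\[
(w,\gamma)\mapsto\big(\min\{M,\log(1+\gamma A[w])+J\},\ \operatorname{pr}(\gamma+h-w(0))\big),
\]
where $\operatorname{pr}$ is the nearest-point projection onto $[0,2]$. With the norm $\sup\E^{-|x|}|w|$, this is a compact continuous family of maps of a closed bounded convex set. By the Leray--Schauder continuation principle (see Browder 1960), its fixed points contain a continuum joining $h=h_1$ to $h=h_2$.

If $w(0)>h$ at a fixed point, then $\gamma=0$ and $w\le J<h_1$, which is absurd. So $w(0)\le h$ and \eqref{mod} holds. As $\varepsilon>0$, the function $w$ is not constant, and Lemma~\ref{plateau} gives $\gamma\le1$. Since $w(0)<h$ would force $\gamma=2$, we conclude that $w(0)=h$.

These continua lie in a fixed compact set. Along a sequence $\varepsilon\to0$ they converge in the Hausdorff metric to a continuum of solutions. By \eqref{star} and Lemma~\ref{plateau}, the limit contains no constants.
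\end{proof}

\subsection{Waves without gravity}

Let $\mathcal Z$ be the set of non-constant solutions $(w,\gamma)\in\mathcal C\times[0,1]$ with $\alpha=\varepsilon=0$. Clearly $\gamma>0$ on $\mathcal Z$. Moreover, $w(\infty)=0$ by \eqref{star} and Lemma~\ref{plateau}, and $\theta(x,1)>0$ for $x>0$ by \eqref{theta}. According to \eqref{hopf}, $\Theta$ is real on the top, so $\Re\Theta$ has zero normal derivative there. The maximum principle gives
\begin{equation}\label{reT}
\gamma\le\Re\Theta\le\gamma\,m(0)^2\quad\text{in }\overline\Sigma .
\end{equation}
On the axis $z'>0$, and so $\psi_{YY}>\psi_{XX}$ there. That is,
\begin{equation}\label{uY}
u_Y>\gamma/2\quad\text{on the axis}.
\end{equation}

\begin{lemma}\label{apriori}
Let $(w,\gamma)\in\mathcal Z$. Then $\max\theta\ne\pi$. If $\gamma\ge\gamma_0>0$, then $w(0)\le C(\gamma_0)$.
\end{lemma}

\begin{proof}
The first assertion is the usual nodal argument; cf.\ Haziot \& Wheeler (2023). If $\max\theta=\pi$, this value is attained at a point of the top with $x>0$, and $v\le0$ in the half-strip. At that point $v=0$, the tangent is horizontal and $\theta_x=0$. So \eqref{uv} gives $v_X=0$ and $v_Y=-u_X=0$, contrary to the Hopf lemma.

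In the rest of the proof, constants depend on $\gamma_0$. Harnack's inequality gives $K_y*w\ge\frac34\log m(0)$ for $|\sigma|<1/7$. By \eqref{eq} and \eqref{N},
\[
w(x)\ge\tfrac32\log m(0)-\pi|x|-C .
\]
Integrating against $K$, we find that $m(0)\le C$, and hence $w(1)\le C$.

The harmonic function $\partial_y(K_y*w)=\theta_x$ vanishes on the bottom, so $w=\log m+G*\theta_x(\cdot,1)$. Together with \eqref{hopf} and \eqref{reT}, this yields
\begin{equation}\label{liouv}
w=G*\nu+O(1),\qquad \nu=\tfrac\gamma2\E^w .
\end{equation}
We now argue in the spirit of Brezis \& Merle (1991). Setting $x=1$ gives $\int_{-1}^1\nu\le C$. If $\int_{-r}^r\nu\ge\pi$ for some $r<1$, then \eqref{liouv} gives $\nu(x)\gtrsim1/x$ on $(r,1)$, and so $r\gtrsim1$. Thus $\int_{-r_0}^{r_0}\nu\le\pi$ for some $r_0=r_0(\gamma_0)<1$. By monotonicity, $\nu\le C$ outside $(-r_0,r_0)$.

Put $\delta=1/\nu(0)$. Since $\log(1+|x|/|s|)\le\log(1+|x|/\delta)+\log_+(\delta/|s|)$, for $|x|\le1$ we get
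\[
w(0)-w(x)\le\frac1\pi\int_{-r_0}^{r_0}\log\Big(1+\frac{|x|}{|s|}\Big)\nu(s)\D s+C\le\log\Big(1+\frac{|x|}\delta\Big)+C .
\]
Hence $\nu(x)\gtrsim(\delta+|x|)^{-1}$, and the bound for $\int_{-1}^1\nu$ implies $\delta\gtrsim1$.
\end{proof}

\subsection{Existence of solitary waves}

\begin{theorem}\label{global}
For every $\gamma_*\in(0,1)$ there is $C_*>0$ such that a cat's-eye wave exists whenever $\gamma_*\le\gamma<1$ and $0\le\alpha\le C_*(1-\gamma)$. For $\gamma$ close to $1$ its surface is a graph.
\end{theorem}

\begin{proof}
Let $1>\gamma_n\to\gamma_0>0$ and $0\le\alpha_n=o(1-\gamma_n)$. It suffices to construct the waves along a subsequence, with graph profiles if $\gamma_0=1$.

By \eqref{theta} and the $C^{1/2}$ bound, there is $h_*\in(0,1)$ such that $|\theta|<\pi/4$ for all solutions of \eqref{mod} with $w(0)\le h_*$ and $\alpha\le1/20$. Put $h_1=\min\{1-\gamma_n,h_*/2\}$. If $\gamma_0=1$, put $h_2=h_*$. Otherwise, take $h_2>h_*$ larger than the bound in Lemma~\ref{apriori}. In both cases every element of $\mathcal Z$ with $w(0)=h_2$ has $\gamma<\gamma_0$; in the first case this follows from Lemmas~\ref{geom} and~\ref{bottom}.

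For large $n$, Lemma~\ref{cont} provides a continuum $\mathcal K_n$ with $\alpha=\alpha_n$. By \eqref{star} and Lemma~\ref{plateau}, every limit of points of $\mathcal K_n$ with $w\ne0$ belongs to $\mathcal Z$. Hence, for large $n$, we have $\gamma<\gamma_n$ on the part of $\mathcal K_n$ where $w(0)=h_2$. Where $w(0)=h_1$, \eqref{star} gives $\gamma\ge1-h_1/2-4\alpha_n>\gamma_n$. So $\mathcal K_n$ contains a point $(w_n,\gamma_n)$.

If $W=\E^{w_n(\infty)}>1$, then \eqref{star} gives $(W-1)/(W+1)\ge1-\gamma_n-4\alpha_n>4\alpha_nW$, and so $\gamma_nW>1$. This contradicts Lemma~\ref{plateau}, and therefore $w_n(\infty)=0$. Also $\theta_n(x,1)>0$ for $x>0$, by \eqref{theta}.

Passing to a subsequence, we have $w_n\to w$ with $w=0$ or $(w,\gamma_0)\in\mathcal Z$. Convergence in $\mathcal C$ to a function vanishing at infinity is uniform, and then $\theta$ also converges uniformly by \eqref{theta}. If $\gamma_0=1$, then $|\theta_n|<\pi/4$, and $w=0$ by Lemma~\ref{bottom}. If $\gamma_0<1$, we may assume that $\mathcal K_n$ converges to a continuum $\mathcal K\subset\mathcal Z$. On $\mathcal K$ the continuous function $\max\theta$ never equals $\pi$, and it is smaller than $\pi/4$ somewhere. So it is smaller than $\pi$ throughout $\mathcal K$. In both cases $\max\theta_n<\pi$ for large $n$.

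Thus $\eta_n$ decreases to $1$, so that $\hat\eta_n=\eta_n$ and $w_n$ solves \eqref{eq}. By Lemmas~\ref{geom} and~\ref{bottom} it defines a monotone wave with $u(0,0)<0$. The convergence $w_n\to w$ now holds with all derivatives. Hence $u_Y>0$ on the axis: by \eqref{uY} if $\gamma_0<1$, and because $u_Y\to1$ uniformly if $\gamma_0=1$. Lemma~\ref{geom} completes the proof.
\end{proof}

For $\gamma$ close to $1$ the proof gives $u_Y>0$ throughout $D$. The critical level $\{u=0\}$ is then a graph inside the vortex joining the bottom stagnation points, as in Kozlov, Kuznetsov \& Lokharu (2020).

\section{Waves close to a rotating disc}

In this section the units are such that $R=1$ and $\omega=2$. Then a unit disc in rigid rotation satisfies the Bernoulli condition with $g=0$. As in D\'avila et al.\ (2024), gravity balances the vertical force on the disc. Here we treat $g\in\RR$ as an unknown.

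\subsection{An approximate solution}

Let $a>0$ be small, and put $k=\lambda a^2$ and $Q=\pi k^2/a$, where $\frac14\le\lambda\le2$. All estimates are uniform in $\lambda$. We use the variables
\[
\zeta=a\tanh(\pi\sigma/2),\qquad p=a/\cosh(\pi\sigma/2)=(a^2-\zeta^2)^{1/2},
\]
for which $\Im\zeta>0$ and $\Re p>0$ in $\Sigma$. On the bottom $\zeta=s\in(-a,a)$ and $0<p\le a$. On the axis $p\ge a$. On the right half of the top $p=-\ii t$ with $t>0$, and $\zeta=s=(a^2+t^2)^{1/2}$. The crest corresponds to $t=\infty$, and $X=+\infty$ to $t=0$. We write $t=\tan(\beta/2)$.

The function $z_0=2\zeta/(1-\ii\zeta)$ maps the upper half-plane onto the disc $|z-\ii|<1$. We seek $z$ in the form
\begin{equation}\label{ans}
z_\zeta=\frac{2(1+k/p)^2}{(1+p)^2}\,\E^{f(p)},\qquad\text{that is,}\qquad
z'(\sigma)=Q\,\frac{(1+p/k)^2}{(1+p)^2}\,\E^{f(p)} .
\end{equation}
Here $f$ is holomorphic for $\Re p>0$ and real for $p>0$. Its real part is the Poisson extension $\mathcal H\xi$ of $\xi(|t|)$, where $\xi$ belongs to the space $\mathcal X$ of bounded continuous functions on $(0,\infty)$. The factor $(1+k/p)^2$ describes a classical free-streamline flow of re-entrant jet type, in which a thin layer running along the bottom is turned back.

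Let $\mu_s$ be the probability measure that corresponds under $z_0$ to the density $(1-|z-\ii|^2)/(\pi|z-z_0(s)|^2)$ on the disc. These densities lie in $L^{3/2}$ and are rotations of one another. Put $N_0(s)=2/(1+s^2)$ and
\[
\widetilde N(s)=\frac2\pi\iint_{\Im\zeta>0}\frac{\Im\zeta}{|\zeta-s|^2}|z_\zeta|^2\D A=N_0(s)\int|z_\zeta/z_0'|^2\D\mu_s .
\]
By conformal invariance, \eqref{eq} and the second relation in \eqref{uv} become
\begin{equation}\label{eqz}
qE\,\E^{\xi}=\frac{2k^2}{t^2}+\widetilde N\ \text{ on the top},\qquad
u\,z_\zeta=\frac{2k^2}{p^2}-\widetilde N\ \text{ on the bottom},
\end{equation}
where $E=2(1+k^2/t^2)/(1+t^2)$. Note that $M:=2k^2/t^2+N_0(s)=E(1+O(a^2))$.

The numbers $p$ and $-\ii\zeta$ lie in the same quadrant, and $(p+\ii\zeta)(p-\ii\zeta)=a^2$. Hence
\begin{equation}\label{pz}
|p+\ii\zeta|\le\min\{a,a^2/|p|\},\qquad \Re p\ge\Im\zeta .
\end{equation}
It follows that $|z_\zeta/z_0'|^2=(1+\rho)\E^{2\Re f}$, where $\rho$ is independent of $\xi$ and $|\rho|\lesssim a^2|p|^{-1}+a^8|p|^{-4}$. We claim that
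\begin{equation}\label{rho}
N_0(s)\int|\rho|\D\mu_s\lesssim a^{5/3}N_0(s)+a^7|p(s)|^{-2},\qquad s\in\RR\setminus\{\pm a\}.
\end{equation}
For the first term we use H\"older's inequality, $|z_0'|\le2$ and $\|1/p\|_{L^3}=Ca^{-1/3}$. For the second we use the identity
\[
\frac1\pi\iint\frac{\Im\zeta}{|\zeta-s|^2}\frac{\D A}{|p|^4}=\frac{\pi}{4a|p(s)|^2},
\]
which is $\int_0^1\!\int_\RR P_y\D x\D y=\frac12$ written in the variable $\zeta$.

To estimate $\eta$, start at the bottom point $p=\min\{t,a\}$. Integrate $\mathrm{d}z$ along the real $p$-axis to $p=t$, and then along the arc $p=t\E^{-\ii\phi}$, $0<\phi<\pi/2$. On the first part $|f|\le\|\xi\|$. On the arc $|\zeta|^2\ge\max\{a,t\}^2\sin\phi$, and so, for $\|\xi\|\le1$,
\begin{equation}\label{arc}
|\mathrm{d}z|\lesssim\frac{(t+k)^2}{(1+t^2)\max\{a,t\}}\,\frac{\mathrm{d}\phi}{\sqrt\phi},\qquad
|f|\lesssim\|\xi\|\log\frac2{\cos\phi}.
\end{equation}
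Moreover, $z_\zeta=z_0'\E^f(1+O(a))$ for $|p|\ge a$. We conclude that $\xi\mapsto\eta$ is uniformly Lipschitz on the unit ball of $\mathcal X$, and that
\begin{equation}\label{shape}
z=z_0+O(a+\|\xi\|)\ \text{ for } |p|\ge a,\qquad |Y|\lesssim(|p|+k)^2/a\ \text{ for } |p|\le a .
\end{equation}
In particular, $\eta=1-\cos\beta+O(a+\|\xi\|)$.

\subsection{Correction to an exact solution}

\begin{lemma}\label{exact}
For small $a$, the first equation in \eqref{eqz} has a solution $(\xi,g)$ such that $\xi$ has limits at $0$ and $\infty$, and
\[
\|\xi\|+|g|\lesssim a^{5/3},\qquad \sup|f|\le a^{3/2}.
\]
The number $g$ depends continuously on $(a,\lambda)$.
\end{lemma}

\begin{proof}
The equation is $\mathcal F(\xi,g)=0$, where
\[
\mathcal F(\xi,g)=\xi+\tfrac12\log(1-2g\eta)-\log\big[(2k^2/t^2+\widetilde N)/E\big].
\]
By \eqref{rho}, $\|\mathcal F(0,0)\|\lesssim a^{5/3}$.

Define $T\xi(t)=2\int\mathcal H\xi(-\ii\zeta)\D\mu_t$. The image under $T$ of the unit ball of $\mathcal X$ is equicontinuous in $\beta\in[0,\pi]$, so $T$ is compact. Integration in polar coordinates on the disc gives $T\cos n\beta=\frac2{n+1}\cos n\beta$. Thus the kernel of $I-T$ is spanned by $\cos\beta$, and its range consists of the functions orthogonal to $\cos\beta$. With $\mathcal X_0=\{\xi\in\mathcal X:T\xi(0)=0\}$, the operator
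\[
\mathcal L(\xi,g)=\xi-T\xi-g(1-\cos\beta)
\]
is therefore an isomorphism of $\mathcal X_0\times\RR$ onto $\mathcal X$. It does not depend on $a$.

We show that on the ball of small radius $\delta$ in $\mathcal X_0\times\RR$ the Lipschitz constant of $\mathcal F-\mathcal L$ is $O(\delta)+o(1)$ as $a\to0$. For the term containing $g$, this follows from the estimates of $\eta$. By \eqref{rho}, the derivative of the last logarithm in a direction $\dot\xi\in\mathcal X_0$ with $\|\dot\xi\|=1$ equals
\[
\frac{N_0}{M}\;2\!\int\mathcal H\dot\xi(p)\D\mu_s+O(\delta+a^{5/3}).
\]
By \eqref{pz}, $|\mathcal H\dot\xi(p)-\mathcal H\dot\xi(-\ii\zeta)|\lesssim\min\{1,a/\Im\zeta\}$, and this bound tends to zero in $L^3$ of the disc. So twice the integral is $T\dot\xi(s)+o(1)=T\dot\xi(t)+o(1)$. The factor $N_0/M\in(0,1)$ can be dropped. Indeed, it equals $1+O(a^2)$ for $t\ge a$, while $T\dot\xi(t)=o(1)$ for $t\le a$ because $T\dot\xi(0)=0$.

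Hence $I-\mathcal L^{-1}\mathcal F$ is a contraction of a fixed small ball. Its unique fixed point is $O(a^{5/3})$. By the convolution formulae of Subsection 2.1, this map preserves the closed subspace of functions with limits at $0$ and $\infty$, and so the fixed point lies in it.

To bound $\Im f$, we prove that
\begin{equation}\label{hold}
|\xi(t)-\xi(t')|\lesssim|\log(t/t')|^{1/2}.
\end{equation}
Let $r=s-a$ and $|s'-s|=\tau r$ with $\tau\le1/4$. Then $\tau$ is comparable with $|\log(t/t')|$. In the half-disc $|\zeta-s|<r/2$ we have $|z_\zeta|\lesssim E(t)$, and $rE\lesssim1$. This half-disc contributes $O(\tau^{1/2}rE^2)$ to $\widetilde N(s)-\widetilde N(s')$. Its complement contributes $O(\tau\widetilde N(s))=O(\tau E)$. The function $\eta$ changes by $O(\tau rE)$. Now \eqref{hold} follows from $\mathcal F=0$. Consequently,
\[
|\Im f(-\ii t)|=\frac1\pi\Big|\int_0^\infty\frac{\xi(t\E^{-x})-\xi(t\E^{x})}{\sinh x}\D x\Big|\lesssim a^{5/3}\log\frac1a ,
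\]
which gives the bound for $f$.

Finally, let $(a_n,\lambda_n)\to(a,\lambda)$. By \eqref{hold}, any subsequence of the solutions has a further subsequence converging locally uniformly on $(0,\infty)$. The limit lies in the same ball and solves \eqref{eq} by dominated convergence. Uniqueness gives $g_n\to g$.
\end{proof}

\subsection{Geometry of the solution and the value of gravity}

\begin{lemma}\label{eye}
For small $a$, the solution in Lemma~\ref{exact} has properties {\rm (i)--(iv)} and overhangs. Moreover, $g=(4\lambda-2+o(1))a^2$.
\end{lemma}

\begin{proof}
We verify the hypotheses of Lemma~\ref{geom}. On the top,
\[
\theta=\theta_*-\Im f,\qquad\theta_*=2\arctan(t/k)-2\arctan t .
\]
For $k/10\le t\le3$ we have $\theta_*\gtrsim1$ and $\pi-\theta_*\ge2\arctan\sqrt k\gtrsim a$, so $0<\theta<\pi$ there. At $t=a$ the angle is close to $\pi$, which means that the surface overhangs.

Near the crest, apply the estimates of Subsection 2.1 in the coordinate $-1/\zeta$. They bound $f$ in $C^2$ on $|\zeta|\ge2$, uniformly in $a$, and so $f\to0$ in $C^1$ there. Since $\Im f=0$ at the crest, $\Im f=o(1)/t$ for $t\ge3$, whereas $\theta_*\gtrsim1/t$. Thus $0<\theta<\pi$ for all $t\ge k/10$.

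For $t\le k/10$ we have $|\theta|\le1/4$ and $|\eta|\lesssim a^3$. As $\eta$ increases with $t$ beyond this range, $Y+a^2\ge a^2/2$ in $\overline\Sigma$. Differentiation of the Bernoulli condition along the flow gives
\begin{equation}\label{robin}
(u^2-v^2)v_Y-2uv\,v_X=(2u+g)v\quad\text{on the top}.
\end{equation}
Where $u>0$, the left-hand side is a derivative of $v$ in an outward direction. Suppose that $v/(Y+a^2)$, which vanishes at infinity, has a positive maximum $\ell$ in the half-strip $x\ge0$. The harmonic function $v-\ell(Y+a^2)\le0$ then vanishes at a point of the top with $t<k/10$. There \eqref{robin} gives $(2u+g)(\eta+a^2)\ge u^2-v^2\ge1/2$, which is false. So $v\le0$. The Hopf lemma and \eqref{robin} now give $v<0$ on the top for $t\le k/10$. Hence $0<\theta<\pi$ for all $t$.

On the bottom, \eqref{eqz} and \eqref{rho} yield
\begin{equation}\label{ub}
u=(1+p)^2\,\frac{k-p}{k+p}+O(a^{5/3}).
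\end{equation}
Thus $u(0,0)<0$, and $u>0$ at infinity, that is, $\gamma<1$. By \eqref{uv}, \eqref{shape} and \eqref{ub}, the bounded harmonic function $U=u-Y+1$ is $O(k/(k+|p|))+o(1)$ on $\partial\Sigma$. The maximum principle gives
\[
|U|\lesssim\Re\big(k/(k+p)\big)^{1/2}+o(1)\quad\text{in }\Sigma .
\]
So $U\to0$ uniformly on the axis and in a fixed neighbourhood of $z=\ii$. All zeros of $u$ on the axis are therefore close to $z=\ii$, where $u_Y=1+o(1)$. There is only one such zero, and Lemma~\ref{geom} applies.

To find $g$, integrate \eqref{mom} over the image of $\{|p|>k\}$. By \eqref{ans} and dominated convergence, its area is $\pi+o(1)$. The two cross-cuts $|p|=k$ have length $O(a^3)$ by \eqref{arc}, and $u$, $v$, $\Pi$ are uniformly bounded. On the bottom $\Pi=\frac12(1-u^2)-2Q$, so that for $p\ge k$
\[
\Pi\,z_\zeta=4k/p-4p+O(k^2/p^2+a^{5/3}).
\]
We have $\int_{-a}^ap^{-1}\D s=\pi$ and $\int_{-a}^ap\D s=\pi a^2/2$. The remainder and the omitted part $p<k$ contribute $O(a^{8/3})$. Hence $g(\pi+o(1))=4\pi k-2\pi a^2+O(a^{8/3})$.
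\end{proof}

\begin{theorem}\label{disc}
Let $0<C_0<\frac34\pi^{-2/3}$. If $\gamma>0$ is sufficiently small and $0\le\alpha\le C_0\gamma^{5/3}$, then there is an overhanging cat's-eye wave. As $\gamma\to0$, the set $(\omega/2c)\overline D$ converges in the Hausdorff distance to the union of the bottom and the disc $|z-\ii|\le1$.
\end{theorem}

\begin{proof}
In the present units the prescribed data are
\[
c=(1+2\alpha)^{-1/2},\qquad d=\gamma c/2,\qquad g=2\alpha c/\gamma,\qquad Q=cd(1-\gamma/2).
\]
Therefore $0\le g\,(Q/\pi)^{-2/3}\le2(2\pi)^{2/3}C_0+o(1)$, and $2(2\pi)^{2/3}C_0<3\cdot2^{-1/3}$.

Keep $Q$ fixed by putting $a=(Q/\pi\lambda^2)^{1/3}$. By Lemma~\ref{eye}, the constructed solutions have
\[
g\,(Q/\pi)^{-2/3}=(4\lambda-2)\lambda^{-4/3}+o(1).
\]
This continuous function of $\lambda$ is negative at $\lambda=1/4$ and equals $3\cdot2^{-1/3}+o(1)$ at $\lambda=2$. So it takes the prescribed value. The depth $Q\E^{\xi(0)}$ of the resulting wave and the prescribed depth are both small roots of $Q=d(1-2gd)^{1/2}-d^2$, and hence they coincide. The limiting shape follows from \eqref{shape}.
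\end{proof}

\section{A necessary condition for stagnation on the bottom}

\begin{theorem}\label{nec}
If $\gamma>0$ is sufficiently small, then every monotone solitary wave with a stagnation point on the bottom satisfies $\alpha\lesssim\gamma^{5/3}$.
\end{theorem}

\begin{proof}
Take $c=1$ and $\omega=2$. Then $d$ and $Q$ are comparable with $\gamma$, $q\le1$, and we must show that $g\lesssim Q^{2/3}$. Let $x_0\ge0$ be the stagnation point. By \eqref{uv}, $N_B(x_0)=Q$, and so $H^2\ge Q$.

We first collect some properties of $m=B*\eta$ and $N_B=B*\eta^2$. Both decrease in $|x|$. Their logarithms have Lipschitz constant $\pi$, because $|B'|\le\pi B$. The kernel in \eqref{N} dominates $B$, whence $N_B\le2N\le2\E^w$. Using $\log m=K*w$ and the monotonicity of $\eta$, we obtain
\begin{equation}\label{elem}
N_B\lesssim m\ \text{ on }\RR,\qquad \eta(x)\lesssim m(x)\ \text{ for } x\ge1 .
\end{equation}

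\emph{Step 1. The wave is not small.} The maximum principle gives $0\le Q-\psi\le Q+H^2/4$. Consider a disc of radius $r\le H/4$ centred at a point of $S$ of height $H/2>d$. Since $q^2$ is an affine function of the height, $q^2\ge(H-Y)/(H-d)\ge1/4$ on the part of $S$ in this disc. For a standard cut-off function $\chi$ supported in the disc, Green's formula gives
\[
r\lesssim\int_Sq\chi=\iint_D\big(2\chi+(Q-\psi)\Delta\chi\big)\lesssim r^2+\sup(Q-\psi).
\]
With $r=H/4$ we get $H\lesssim Q+H^2\le2H^2$, so $H\gtrsim1$. We may now take for $r$ a small absolute constant. Recalling also that $2g(H-d)<1$, we find
\begin{equation}\label{big}
\sup(Q-\psi)\gtrsim1,\qquad g\lesssim1 .
\end{equation}

\emph{Step 2. The layer is thin beyond the stagnation point.} Put $x_1=x_0+2$. The equality $N_B(x_0)=Q$ implies $\eta\lesssim\sqrt Q$ for $x\ge x_0+1$. The holomorphic function $\Phi=u-2Y-\ii v$ extends by reflection to the square $|x-x_1|<1$, $|y|<1$. By \eqref{sign}, it has no zeros there and $|\arg\Phi|<\pi$. So the $L^2$ norm of $\log|\Phi|-\log\Phi(x_1)$ with respect to harmonic measure at the centre is at most $\pi$. On the horizontal sides $|\Phi|=1+O(\sqrt Q)$. Therefore $u(x_1,0)=\Phi(x_1)\gtrsim1$. Together with \eqref{uv} and the Lipschitz bound for $\log N_B$, this gives
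\begin{equation}\label{toe}
m(x_1)\lesssim Q,\qquad N_B(x_1)\gtrsim Q .
\end{equation}

\emph{Step 3. Use of the quadratic differential.} The harmonic function $V=\Im\Theta$ is odd in $x$. By \eqref{hopf}, for $x>0$ it satisfies $V(x,1)\ge2g|\eta'|N$ and $-V_y(x,0)=2|(m^2)'|$. Solving this mixed problem, we obtain
\[
2mu_x=V(\cdot,0)=K*V(\cdot,1)-\Gamma*V_y(\cdot,0),\qquad
\Gamma(x)=G(x/2)=\frac2\pi\sum_{j=1,3,5,\dots}\frac{\E^{-j\pi|x|/2}}{j}.
\]
The differences $K(x-s)-K(x+s)$ and $\Gamma(x-s)-\Gamma(x+s)$ are positive for $x,s>0$. For $x\ge2$ and $s<x$ both are $\gtrsim\E^{-\pi x/2}\sinh(\pi s/2)$. Since $0<u<1$ on the bottom beyond $x_0$, we have $u_x\le1$ at some point of $[x_1,x_1+1]$. Evaluating there and using \eqref{toe}, we get
\begin{equation}\label{key}
\int_0^{x_1}\big(g|\eta'|N+|(m^2)'|\big)\sinh\frac{\pi s}2\D s\lesssim Q\Lambda,\qquad\Lambda=\E^{\pi x_1/2}.
\end{equation}

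Let $1\le s\le x_1$ and $r=x_1-s$. From \eqref{toe}, \eqref{key} and the Lipschitz bound for $\log m$ it follows that
\begin{equation}\label{mm}
m(s)^2\lesssim\min\{Q^2\E^{2\pi r},\,Q\E^{\pi r/2}\}.
\end{equation}
In view of \eqref{elem}, the contribution of $|s|\ge1$ to $N_B(x_1)=\int B(x_1-s)\eta(s)^2\D s$ is
\[
\lesssim Q^2+\int_0^\infty\min\{Q^2\E^{\pi r},Q\E^{-\pi r/2}\}\D r\lesssim Q^{4/3}.
\]
For small $Q$ this is negligible by \eqref{toe}. Hence \eqref{elem} and \eqref{mm} give
\[
Q\lesssim\Lambda^{-2}\int_{-1}^1\eta^2\D s\lesssim\Lambda^{-2}N_B(1)\lesssim\Lambda^{-2}m(1)\lesssim\Lambda^{-2}(Q\Lambda)^{1/2}.
\]
Thus $\Lambda\lesssim Q^{-1/3}$, and consequently
\begin{equation}\label{almost}
\eta(1)\lesssim Q^{1/3},\qquad g\int_0^2|\eta'|N\,s\D s\lesssim Q^{2/3}.
\end{equation}

\emph{Step 4. The last integral is bounded below.} Put $\delta=\sup_{0<r\le1}(\eta(r)-\eta(2r))$. By \eqref{sign}, $Q-\psi$ attains its maximum on the axis. At the point $\ii(1-r)$ it equals $Qr+P_{1-r}*\eta^2-Y^2$. The last two terms form the variance of the boundary values of $Y$ with respect to harmonic measure. This variance does not exceed the mean of $(Y-\eta(r))^2$.

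On the part $|s|\le1$ of the top, harmonic measure has density $O(r/(r^2+s^2))$, and
\[
|\eta(s)-\eta(r)|\le\delta\big(1+|\log_2(|s|/r)|\big).
\]
The rest of the boundary has measure $O(r)$, and there $|Y-\eta(r)|\le\eta(1)+\delta(1+\log_2(1/r))$. So the variance is $O(\delta^2+\eta(1)^2)$. By \eqref{big} and \eqref{almost}, we conclude that $\delta\gtrsim1$.

Choose $r\le1$ with $\eta(r)-\eta(2r)\ge\delta/2$. For $s\in[r,2r]$, the value $\eta(s)$ differs by at least $\delta/4$ either from all values of $\eta$ on $[r/2,r]$, or from all its values on $[2r,3r]$. By \eqref{N}, $N(s)\gtrsim\delta^2/r$. Therefore $\int_r^{2r}|\eta'|N\,s\D s\gtrsim\delta^3\gtrsim1$, and \eqref{almost} gives $g\lesssim Q^{2/3}$.
\end{proof}

\section{Proof of Theorem 1}

Theorem~\ref{disc} with $C_0=1/3$ proves (a) for $\gamma$ below an absolute constant $\gamma_*$. Theorem~\ref{global} covers the remaining values, and we take $C_1=\min\{1/3,C_*\}$.

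To prove (b), note that $\gamma<1$ implies $Q>0$. If $\omega\le0$, then $\psi$ is superharmonic and positive in $D$, and the Hopf lemma gives $u>0$ on the bottom. Hence $\gamma>0$. For small $\gamma$ the required bound is Theorem~\ref{nec}. For the other values it follows from Theorem~1.2 of Haziot \& Wheeler (2023). That theorem states that every solitary wave of elevation with constant vorticity, overhanging or not, satisfies $\alpha<1-\gamma$. \qed

\medskip

It remains to deduce the corollary. For fixed $\omega$, $d$ and $g$ we have $\gamma\to0$ and $\alpha\gamma^{-5/3}=O(c^{-1/3})$ as $c\to\infty$, so part (a) follows from Theorem~\ref{disc}.

For part (b) we use the relation $b^3=\gamma^3(1-\gamma/2)\alpha^{-2}$. By Theorem~\ref{main}(b), every cat's-eye wave has $b\gtrsim\gamma^{-1/9}\ge1$, and hence $F^2\lesssim(b/\gamma)^{3/2}\lesssim b^{15}$. Conversely, for large $b$, Theorem~\ref{main}(a) provides a wave for every $\gamma$ with $Cb^{-9}\le\gamma\le1-Cb^{-3/2}$, where $C$ is a large absolute constant. At the left end of this interval $F^2\gtrsim b^{15}$. \qed

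\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Amick, C. J. \& Toland, J. F. 1981 On solitary water-waves of finite amplitude. \emph{Arch. Ration. Mech. Anal.} {\bf 76}, 9--95.
\item Benjamin, T. B., Bona, J. L. \& Bose, D. K. 1990 Solitary-wave solutions of nonlinear problems. \emph{Phil. Trans. R. Soc. Lond.} A {\bf 331}, 195--244.
\item Brezis, H. \& Merle, F. 1991 Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)\E^u$ in two dimensions. \emph{Commun. Partial Differ. Equ.} {\bf 16}, 1223--1253.
\item Browder, F. E. 1960 On continuity of fixed points under deformations of continuous mappings. \emph{Summa Brasil. Math.} {\bf 4}, 183--191.
\item Cadiot, M. \& Haziot, S. V. 2026 Global bifurcation and the constructive existence of overhanging periodic steady water waves. arXiv:2607.13567.
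\item Cerezo, A., Fern\'andez, I. \& Mira, P. 2026 On the classification of Serrin planar domains. arXiv:2601.09649.
\item Chu, J., Wang, Z. \& Zhang, Y. 2026 Large-amplitude steady solitary water waves with general vorticity. arXiv:2603.19699.
\item Constantin, A., Strauss, W. \& V\u{a}rv\u{a}ruc\u{a}, E. 2016 Global bifurcation of steady gravity water waves with critical layers. \emph{Acta Math.} {\bf 217}, 195--262.
\item Constantin, A. \& V\u{a}rv\u{a}ruc\u{a}, E. 2011 Steady periodic water waves with constant vorticity: regularity and local bifurcation. \emph{Arch. Ration. Mech. Anal.} {\bf 199}, 33--67.
\item D\'avila, J., del Pino, M., Musso, M. \& Wheeler, M. H. 2024 Overhanging solitary water waves. arXiv:2409.01182.
\item Friedrichs, K. O. \& Hyers, D. H. 1954 The existence of solitary waves. \emph{Commun. Pure Appl. Math.} {\bf 7}, 517--550.
\item Groves, M. D. \& Wahl\'en, E. 2008 Small-amplitude Stokes and solitary gravity water waves with an arbitrary distribution of vorticity. \emph{Physica} D {\bf 237}, 1530--1538.
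\item Haziot, S. V. \& Wheeler, M. H. 2023 Large-amplitude steady solitary water waves with constant vorticity. \emph{Arch. Ration. Mech. Anal.} {\bf 247}; arXiv:2110.04901.
\item Kozlov, V., Kuznetsov, N. \& Lokharu, E. 2020 Solitary waves on constant vorticity flows with an interior stagnation point. \emph{J. Fluid Mech.} {\bf 904}, A4; arXiv:1904.00401.
\item Lokharu, E. \& Wheeler, M. H. 2024 On the vorticity threshold for steady water waves. arXiv:2404.04523.
\item Teles da Silva, A. F. \& Peregrine, D. H. 1988 Steep, steady surface waves on water of finite depth with constant vorticity. \emph{J. Fluid Mech.} {\bf 195}, 281--302.
\item Vanden-Broeck, J.-M. 1994 Steep solitary waves in water of finite depth with constant vorticity. \emph{J. Fluid Mech.} {\bf 274}, 339--348.
\item Vanden-Broeck, J.-M. 1995 New families of steep solitary waves in water of finite depth with constant vorticity. \emph{Eur. J. Mech.} B {\bf 14}, 761--774.
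\item Wahl\'en, E. 2009 Steady water waves with a critical layer. \emph{J. Differ. Equ.} {\bf 246}, 2468--2483.
\item Wheeler, M. H. 2013 Large-amplitude solitary water waves with vorticity. \emph{SIAM J. Math. Anal.} {\bf 45}, 2937--2994.
\end{list}

\end{document}
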